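\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathcal E}
\newcommand{\St}{\mathcal S^2}
\newcommand{\Sl}{\mathcal S^2_{\mathrm{loc}}}
\newcommand{\vt}{\vartheta}
\newcommand{\ve}{\varepsilon}
\newcommand{\uq}{\underline q}
\newcommand{\lb}{[\![}
\newcommand{\rb}{]\!]}

\title{Mean-variance hedging via reflected BSDEs\\ for arbitrary semimartingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

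\begin{document}
\maketitle

\begin{abstract}
We characterize the value process of mean-variance hedging by backward stochastic differential equations when the price process is an arbitrary $\R^d$-valued semimartingale. Neither local square-integrability, nor absence of arbitrage in any form, nor existence of optimal strategies is assumed. The leading coefficient of the value process solves a Riccati equation reflected at zero, and it is the only solution for which an associated linear equation has no nonzero solution of finite energy. It determines the other two coefficients uniquely. We describe all optimal strategies and construct a minimizing family in feedback form. We also settle uniqueness for the equation without reflection. It has no, exactly one, or a continuum of bounded strictly positive solutions, and we give a necessary and sufficient condition for each case. For nonconstant continuous prices, the second case never occurs.
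\end{abstract}

\noindent\emph{AMS subject classifications.} 60G48, 60H10, 93E20, 91G10.\\
\emph{Key words and phrases.} Mean-variance hedging, opportunity process, reflected backward stochastic differential equations, stochastic Riccati equation, law of one price, doubling strategies.

\setcounter{section}{-1}
\section{Introduction}

Mean-variance hedging asks for a self-financing strategy $\vt$ whose final wealth $x+\vt\cdot S_T$ is closest in $L^2(P)$ to a given payoff $H$. The value process of this problem is a quadratic polynomial in $x$. Jeanblanc, Mania, Santacroce and Schweizer (2012), JMSS in the sequel, describe its three coefficients by a system of backward stochastic differential equations (BSDEs). They assume that $S$ is locally square-integrable and has an equivalent $\sigma$-martingale measure with square-integrable density, and they give the proofs for one risky asset. Their Theorems 2.4 and 3.1 say that the system has a solution with certain integrability properties exactly when all conditional problems have optimal strategies. In this paper we obtain a BSDE characterization without any of these conditions, and we determine when the solution is unique.

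Two lines of later work come closest. The first studies the leading coefficient $q$, the opportunity process of \v Cern\'y and Kallsen (2007), for locally square-integrable $S$. Czichowsky and Schweizer (2013) show that $q$ dominates every solution of its BSDE. The most general results known to us are those of \v Cern\'y and Czichowsky (2025). They only need the law of one price, which they prove to be equivalent to $q>0$ and $q_->0$, and they single out $q$ by the admissibility of the feedback strategies it generates. The second line is singular linear-quadratic control. For a Brownian filtration and bounded coefficients, Zhang, Yang and Meng (2026) show that the Riccati equation for the value contains an additional measure. They single out the value by requiring that the remainder in the cost identity have infimum zero.

We go beyond this in three respects. First, $S$ is an arbitrary semimartingale, so that $q$ may vanish. We prove that the additional measure lives on $\{q_-=0\}$, which turns the Riccati equation into a reflected BSDE. Second, we characterize $q$ among the solutions by a test that involves one linear BSDE and no trading strategies. Third, we show that the unreflected equation has a unique bounded strictly positive solution if and only if $q$ and $q_-$ are positive and dropping all admissibility conditions does not lower the value. More detailed comparisons follow the respective results.

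The paper is organized as follows. Section~\ref{s1} reduces the problem to a square-integrable price process and finds the drift of the value process. Section~\ref{s2} treats the case $x=1$, $H\equiv0$, where Theorem~\ref{t2} gives existence and uniqueness for the reflected BSDE. Section~\ref{s3} extends this to general $x$ and $H$ in Theorem~\ref{t3}, which also describes optimal and almost optimal strategies. Section~\ref{s4} deals with the equation without reflection; its main result is Theorem~\ref{t4}. The examples in Section~\ref{s5} show that reflection is needed even in an arbitrage-free Brownian model, and that uniqueness can both hold and fail.

\section{Setting and general results}\label{s1}

Fix $T\in(0,\infty)$ and a filtered probability space $(\Omega,\F,(\F_t)_{0\le t\le T},P)$ satisfying the usual conditions. Stopping times take values in $[0,T]$, and $\int_\sigma^\tau$ means $\int_{(\sigma,\tau]}$. For a special semimartingale with canonical decomposition $U=U_0+N^U+B^U$, we call $B^U$ the \emph{drift} of $U$. We write $U\in\St$ if $U_0^2+[N^U]_T+(\int_0^T|dB^U|)^2$ is integrable. A semimartingale whose running supremum is locally square-integrable is in $\Sl$. For a positive semidefinite matrix $\N$, we denote by $\N^+$ its pseudoinverse and set $|u|_\N^2=u^\top\N u$.

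We refer to Jacod and Shiryaev (2003) for stochastic calculus. Two facts on vector integrals are used; see Chou, Meyer and Stricker (1980) and Shiryaev and Cherny (2002). For a bounded predictable symmetric matrix process $G$, we have $\varphi\in L(G\cdot S)$ if and only if $G\varphi\in L(S)$, and the integrals then agree. A predictable $\vt$ is in $L(S)$ if and only if $(\vt I_{\{|\vt|\le n\}})\cdot S$ converges in the semimartingale topology, and the limit is then $\vt\cdot S$.

Let $S$ be any $\R^d$-valued RCLL semimartingale. As in JMSS, the strategies are the elements of
$\Theta=\Theta_S=\{\vt\in L(S):\vt\cdot S\in\St\}$.
For a stopping time $\tau$ and $x\in L^2(\F_\tau)$, the wealth of $\vt$ is $X=x+\int_\tau^\cdot\vt\,dS$ on $\lb\tau,T\rb$. For $H\in L^2(\F_T)$, the problem is to find
\begin{equation}\label{e:V}
V_\tau(x)=\essinf_{\vt\in\Theta}E[(H-X_T)^2\,|\,\F_\tau].
\end{equation}
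A strategy that attains the essential infimum is \emph{optimal for $(\tau,x)$}.

Our first step removes the directions in which $S$ cannot be traded within $\Theta$.

\begin{lemma}\label{l:red}
There is a bounded predictable process $G$, with values in the symmetric matrices, such that $\widetilde S=G\cdot S$ has the following properties:

\emph{(1)} $\widetilde S=M+A$ is special with $M$ locally square-integrable, and $C:=\sum_i(\langle M^i\rangle+\int|dA^i|)$ satisfies $C_T\le1$.

\emph{(2)} $\{\vt\cdot S:\vt\in\Theta_S\}=\{\vt\cdot\widetilde S:\vt\in\Theta_{\widetilde S}\}$.

If $S\in\Sl$, then $G$ can be taken to be a strictly positive multiple of the identity matrix.
\end{lemma}

\begin{proof}
Write the characteristics of $S$ in differential form with respect to a predictable increasing process $D$, with a jump kernel $F$ satisfying $\int(|y|^2\wedge1)F(dy)\le1$; see Jacod and Shiryaev (2003), Proposition II.2.9. The matrices
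\[
\Sigma_n=\mathrm{Id}+\int_{\{1<|y|\le n\}}yy^\top F(dy)
\]
increase, so $\Sigma_n^{-1}$ decreases to a predictable $R$ with $0\le R\le\mathrm{Id}$. From $R\le\Sigma_n^{-1}$ we get $R^{1/2}\Sigma_nR^{1/2}\le\mathrm{Id}$, and taking traces gives $\int|R^{1/2}y|^2F(dy)\le1+d$. Hence $S'=R^{1/2}\cdot S$ is in $\Sl$. Define $C'$ from $S'$ as in (1) and put $G=(1+C')^{-2}R^{1/2}$. Then $C_T\le\int_0^T(1+C')^{-2}dC'\le1$.

In (2), the inclusion $\supseteq$ follows from associativity. Conversely, take $\vt\in\Theta_S$. As $\sum(\vt^\top\Delta S)^2$ is integrable, $c=\sup_n\vt^\top\Sigma_n\vt$ is finite $P\otimes D$-a.e. For $w\in\R^d$, Cauchy--Schwarz gives $(\vt^\top w)^2\le c\,w^\top\Sigma_n^{-1}w\to c\,w^\top Rw$. So $\vt$ is orthogonal to $\ker R=\ker G$. Thus $\vt=GG^+\vt$ holds $P\otimes D$-a.e., and $\vt\cdot S=(G^+\vt)\cdot\widetilde S$. If $S\in\Sl$, use $\mathrm{Id}$ in place of $R$.
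\end{proof}

For instance, let $Z$ be a Cauchy process and $W$ an independent Brownian motion. No component of $S=(Z+W,Z)$ is in $\Sl$, and $G$ keeps the direction $(1,-1)$.

\emph{From now on, we replace $S$ by $\widetilde S$.} This does not change \eqref{e:V}. For predictable processes, ``a.e.'' refers to $P\otimes C$ unless we say otherwise. Let $L^2(C)$ be the space of predictable $\vt$ with $E[\int_0^T|\vt|^2dC]<\infty$. Since $C_T\le1$, we have $L^2(C)\subseteq\Theta$ and
\begin{equation}\label{e:est}
E\Big[\Big(\int_\tau^T\vt\,dS\Big)^2\Big|\F_\tau\Big]\le4E\Big[\int_\tau^T|\vt|^2dC\Big|\F_\tau\Big].
\end{equation}
For $\vt\in\Theta$, the integrals of $\vt I_{\{|\vt|\le n\}}$ converge to $\vt\cdot S$ in $\St$ by dominated convergence.

Next we introduce the coefficients of our equations. For semimartingales $U,X$ and a bounded semimartingale $Y$, set $U\diamond X=U_-\cdot X+[U,X]$. The product rule gives
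\begin{equation}\label{e:prod}
d(UX)=X_-\,dU+d(U\diamond X),\qquad
d(YX^2)=X_-^2\,dY+2X_-\,d(Y\diamond X)+Y\,d[X].
\end{equation}
If $U\in\Sl$, then $U\diamond S$ is special, with drift ${}^{\mathsf p}U\cdot A+\langle N^U,M\rangle\ll C$, where ${}^{\mathsf p}U$ is the predictable projection. If $Y$ is bounded and nonnegative, the compensator of $\int Y\,d[S]$ is also absolutely continuous with respect to $C$. We define an $\R^d$-valued predictable process $\beta(U)$ and a positive semidefinite predictable process $\N(Y)$ by
\[
B^{U\diamond S}=\beta(U)\cdot C,\qquad B^{\int Y\,d[S]}=\N(Y)\cdot C.
\]
If $\vt$ is locally in $\Theta$ and $X$ is its wealth, \eqref{e:prod} yields
\begin{align}
dB^{UX}&=X_-\,dB^U+\vt^\top\beta(U)\,dC,\label{e:UX}\\
dB^{YX^2}&=X_-^2\,dB^Y+\big(2X_-\vt^\top\beta(Y)+\vt^\top\N(Y)\vt\big)\,dC.\label{e:YX}
\end{align}

We later need \eqref{e:V} with a weight and with a penalty. For the rest of this section, fix an $\F_T$-measurable $\zeta$ with $0\le\zeta\le1$ and a constant $\ve\ge0$, and set
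\[
J_\tau(x,\vt)=E\Big[\zeta(H-X_T)^2+\ve\int_\tau^T|\vt|^2dC\,\Big|\,\F_\tau\Big],\qquad V_\tau(x)=\essinf_\vt J_\tau(x,\vt).
\]
Here $\vt$ runs through $\Theta$ if $\ve=0$ (when the penalty is absent) and through $L^2(C)$ if $\ve>0$. The next result is the usual martingale optimality principle. We give a proof because no minimizer is assumed to exist.

\begin{proposition}\label{p:dp}
There are RCLL processes $q,v^{(1)},v^{(0)}$ such that for all $\tau$ and $x\in L^2(\F_\tau)$:

\emph{(1)} $V_\tau(x)=v^{(0)}_\tau-2v^{(1)}_\tau x+q_\tau x^2$, and $q$ is the value process for $x=1$, $H\equiv0$. Moreover, $0\le q\le1$ and $|v^{(1)}_\tau|^2\le v^{(0)}_\tau\le E[H^2|\F_\tau]$.

\emph{(2)} There are strategies $\vt^n$ with $J_\tau(x,\vt^n)\to V_\tau(x)$ in $L^1$.

\emph{(3)} For each $\vt$, the process $V(X)+\ve\int_\tau^\cdot|\vt|^2dC$ is a submartingale of class (D) on $\lb\tau,T\rb$.
\end{proposition}

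\begin{proof}
(1) Fix $\tau$. Consider the Hilbert space of pairs $(a,\varphi)\in L^2(P)\times L^2(C)$ with $\varphi=0$ on $\lb0,\tau\rb$, and put $\|(a,\varphi)\|_\tau^2=E[a^2+\int_\tau^T|\varphi|^2dC\,|\,\F_\tau]$. Let $\mathcal G$ be the closure of the set of all
\[
g_\vt=\Big(\sqrt\zeta\int_\tau^T\vt\,dS,\ \sqrt\ve\,\vt I_{\rb\tau,T\rb}\Big).
\]
This subspace is stable under multiplication by bounded $\F_\tau$-measurable random variables. So the projection $\pi$ on $\mathcal G^\perp$ commutes with such multiplications, and $\mathcal G$ and $\mathcal G^\perp$ are also conditionally orthogonal. Set $r=\pi(\sqrt\zeta H,0)$ and $e=\pi(\sqrt\zeta,0)$. As $\|e\|_\tau\le1$, approximation gives $\pi(\sqrt\zeta x,0)=xe$ for $x\in L^2(\F_\tau)$. With $g\in\mathcal G$ the projection of $(\sqrt\zeta(H-x),0)$, we obtain
\[
J_\tau(x,\vt)=\|r-xe\|_\tau^2+\|g-g_\vt\|_\tau^2 .
\]
Thus $V_\tau(x)=\|r-xe\|_\tau^2$. This proves (1) and (2) for each fixed $\tau$.

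(2) For $\tau\le\sigma\le\rho$, follow $\vt$ on $\rb\sigma,\rho\rb$ and then a minimizing sequence for $(\rho,X_\rho)$. This gives the submartingale inequality in (3) between $\sigma$ and $\rho$. Class (D) follows from $0\le V_\sigma(X_\sigma)\le2E[H^2|\F_\sigma]+2\sup X^2$.

(3) It remains to find RCLL versions. Let $x$ be constant and $\tau_n\downarrow\tau$. For every $\vt$,
\[
E[V_\tau(x)]\le E[V_{\tau_n}(x)]\le E[J_{\tau_n}(x,\vt)]\longrightarrow E[J_\tau(x,\vt)],
\]
so that $E[V_{\tau_n}(x)]\to E[V_\tau(x)]$. Hence the submartingale $(V_t(x))$ has an RCLL modification $\bar V$. As $J_\sigma=J_\tau$ on $\{\sigma=\tau\}$, we have $\bar V_\tau=V_\tau(x)$ if $\tau$ takes finitely many values. A general $\tau$ is a decreasing limit of such times $\tau_n$. Then $V_\tau(x)\le\lim E[\bar V_{\tau_n}|\F_\tau]=\bar V_\tau$, and the expectations agree. Finally, $v^{(0)}=V(0)$ and $2v^{(1)}=V(0)+q-V(1)$.
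\end{proof}

In particular, $q$ and $v^{(0)}$ are submartingales and $v^{(1)}\in\Sl$. We now identify their drifts.

\begin{proposition}\label{p:drift}
Put $\N=\N(q)+\ve\,\mathrm{Id}$. Then $\beta(q)$ and $\beta(v^{(1)})$ lie a.e.\ in the range of $\N$. With $\gamma=-\N^+\beta(q)$ and $\xi=\N^+\beta(v^{(1)})$, there are a predictable increasing process $K$ and a predictable process $h$ such that
\begin{equation}\label{e:drifts}
B^q=|\gamma|^2_\N\cdot C+K,\qquad B^{v^{(1)}}=-(\gamma^\top\N\xi)\cdot C+h\cdot K,\qquad B^{v^{(0)}}=|\xi|_\N^2\cdot C+h^2\cdot K.
\end{equation}
The submartingale in part (3) of Proposition~\ref{p:dp} has the drift
\begin{equation}\label{e:rem}
\int_\tau^\cdot|\vt-\xi-\gamma X_-|_\N^2\,dC+\int_\tau^\cdot(X_--h)^2\,dK .
\end{equation}
\end{proposition}

\begin{proof}
(1) Let $D=C+B^q+B^{v^{(0)}}+\int|dB^{v^{(1)}}|$. Denote by $c,b_2,b_1,b_0$ predictable densities of $C,B^q,B^{v^{(1)}},B^{v^{(0)}}$ with respect to $D$. By \eqref{e:UX} and \eqref{e:YX}, the submartingale has the drift $\int\Phi(X_-,\vt)\,dD$, where
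\[
\Phi(y,u)=b_0-2yb_1+y^2b_2+c\,\big(2u^\top(y\beta(q)-\beta(v^{(1)}))+|u|_\N^2\big).
\]
Take $\tau=0$, a constant $x$ and a constant strategy $\vt\equiv u$. We get $\Phi(x+u^\top S_-,u)\ge0$ outside a $P\otimes D$-null set. One null set works for all rational $(x,u)$, hence by continuity for all $(x,u)$. Since $(x,u)\mapsto(x+u^\top S_-,u)$ is onto, $\Phi\ge0$ on $\R\times\R^d$, $P\otimes D$-a.e.

(2) Where $c>0$, boundedness from below in $u$ for $y=0$ and $y=1$ gives the range conditions. Completing the square then yields
\[
\Phi(y,u)=c\,|u-\xi-\gamma y|_\N^2+k_0-2yk_1+y^2k_2
\]
with $k_2=b_2-c|\gamma|_\N^2$, $k_1=b_1+c\gamma^\top\N\xi$ and $k_0=b_0-c|\xi|_\N^2$. The polynomial $k_0-2yk_1+y^2k_2$ is nonnegative. So it equals $k_2(y-h)^2+j$, where $h=(k_1/k_2)I_{\{k_2>0\}}$ and $j\ge0$. We have $0\le k_i\le b_i$ for $i=0,2$ and $k_1^2\le k_0k_2$, so all the terms are $D$-integrable. Put $K=k_2\cdot D$.

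(3) Because the submartingale is of class (D), every $\vt$ satisfies
\[
E[J_0(0,\vt)-V_0(0)]=E\Big[\int_0^T\Phi(X_-,\vt)\,dD\Big]\ge E\Big[\int_0^Tj\,dD\Big].
\]
The left-hand side can be made arbitrarily small. So $j=0$, which gives \eqref{e:drifts} and \eqref{e:rem}.
\end{proof}

The process $K$ does not depend on $H$. The key step is to locate it. The idea is that an almost optimal wealth must be small wherever $K$ grows, but it cannot leave its starting value quickly while $q$ is positive.

\begin{lemma}\label{l:sk}
We have $\int_0^Tq_-\,dK=0$.
\end{lemma}

\begin{proof}
(1) Take $H\equiv0$, so that $\xi=0$ and $h=0$, and write $B=B^q$. Note that $E[B_T]\le1$ and $\Delta K\le\Delta B={}^{\mathsf p}q-q_-\le1$. Fix a stopping time $\sigma$ and $\delta>0$. Choose $\vt$ with $E[J_\sigma(1,\vt)-q_\sigma]\le\delta$, and let $X$ be its wealth started from $1$ at $\sigma$. By \eqref{e:rem},
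\begin{equation}\label{e:sk1}
E\Big[\int_\sigma^T|\vt-\gamma X_-|_\N^2\,dC+\int_\sigma^TX_-^2\,dK\Big]\le\delta .
\end{equation}
The process $X-1$ is the wealth of $\vt$ started from $0$. Hence
$Z=q(X-1)^2+\ve\int_\sigma^\cdot|\vt|^2dC$
is a nonnegative submartingale of class (D) on $\lb\sigma,T\rb$ with $Z_\sigma=0$, and
\[
dB^Z=|\vt-\gamma X_-+\gamma|_\N^2\,dC+(X_--1)^2dK\le2\big(|\vt-\gamma X_-|_\N^2\,dC+X_-^2\,dK\big)+2\,dB .
\]
For stopping times $\tau\ge\sigma$, we therefore have
\begin{equation}\label{e:sk2}
E[Z_\tau]\le2\delta+2E[B_\tau-B_\sigma].
\end{equation}
Since $q\le1$, we also have
\begin{equation}\label{e:sk3}
q_-\le2X_-^2+2Z_-\qquad\text{on }\rb\sigma,T\rb.
\end{equation}

(2) Let $\tau>0$ be a predictable time with announcing sequence $(\sigma_m)$, and use step (1) with $\sigma=\sigma_m$. Fatou's lemma and \eqref{e:sk2} give $E[Z_{\tau-}]\le2\delta+2E[B_{\tau-}-B_{\sigma_m}]$. With \eqref{e:sk1}, \eqref{e:sk3} and $\Delta K\le1$, we get
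\[
E[q_{\tau-}\Delta K_\tau]\le6\delta+4E[B_{\tau-}-B_{\sigma_m}].
\]
Let $\delta\to0$ and then $m\to\infty$. As the jumps of $K$ occur at countably many predictable times, $q_-\Delta K=0$.

(3) Let $K^c$ be the continuous part of $K$. Fix $\eta>0$ and put $\sigma_i=\inf\{t:K^c_t\ge i\eta\}\wedge T$ for $i\ge0$. These times increase stationarily to $T$. Use step (1) with $\sigma=\sigma_i$ and $\tau=\sigma_{i+1}$. Because $Z$ is a submartingale, optional projection gives
\[
E\Big[\int_\sigma^\tau Z_-\,dK^c\Big]=E\Big[\int_\sigma^\tau Z\,dK^c\Big]\le E[Z_\tau(K^c_\tau-K^c_\sigma)]\le\eta E[Z_\tau].
\]
Combining this with \eqref{e:sk1}--\eqref{e:sk3} and letting $\delta\to0$ yields $E[\int_\sigma^\tau q_-\,dK^c]\le4\eta E[B_\tau-B_\sigma]$. Summing over $i$ gives $E[\int_0^Tq_-\,dK^c]\le4\eta$, and $\eta$ was arbitrary.
\end{proof}

\section{Pure investment: A reflected BSDE for $x=1$, $H\equiv0$}\label{s2}

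From here on, $\zeta=1$ and $\ve=0$ unless they appear as superscripts. Consider the \emph{reflected backward equation}
\begin{equation}\label{e:R}
Y_t=Y_0+\int_0^t\beta_s(Y)^\top\N_s(Y)^+\beta_s(Y)\,dC_s+K_t+N_t,\qquad Y_T=1,\qquad\int_0^TY_{s-}\,dK_s=0 .
\end{equation}
A \emph{solution} consists of a bounded nonnegative semimartingale $Y$, a predictable increasing process $K$ and a local martingale $N$, the last two null at $0$, such that $\beta(Y)$ is a.e.\ in the range of $\N(Y)$. Since $Y$ determines $K$ and $N$, we also call $Y$ the solution. Whenever a solution $Y$ is fixed, we write
\[
\N=\N(Y),\qquad\gamma=-\N^+\beta(Y).
\]

\begin{remarks}
(1) The equation does not change if $C$ is replaced by a dominating process, or if $S$ is integrated against a strictly positive predictable process. For $S\in\Sl$, it can thus be read with the original price process. The same is true for all unpenalized equations below.

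(2) In the setting of JMSS, $\beta(Y)\,dC=(\psi+\lambda\,{}^{\mathsf p}Y)\,d\langle M\rangle$, and $\N(Y)\,dC$ is their $\N(Y)\,d\langle M\rangle$. So \eqref{e:R} with $K=0$ is their equation (2.18).

(3) Seen backward from $T$, the process $K$ lowers $Y$. This is the opposite of the usual reflection at a lower barrier, and it does not give uniqueness. For example, $Y=K=I_{\lb T\rb}$ is a solution whenever $\Delta S_T=0$.
\end{remarks}

We have two ways of selecting the right solution. The first uses, for $\ve>0$, the \emph{penalized equation}
\begin{equation}\label{e:pen}
dY=\beta(Y)^\top\big(\N(Y)+\ve\,\mathrm{Id}\big)^{-1}\beta(Y)\,dC+dN,\qquad Y_T=1.
\end{equation}

\begin{lemma}\label{l:pen}
Equation \eqref{e:pen} has exactly one bounded nonnegative solution, namely $q^\ve$. For all $\tau,x,H$, we have $V^\ve_\tau(x)\downarrow V_\tau(x)$ $P$-a.s.\ as $\ve\downarrow0$.
\end{lemma}

\begin{proof}
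Squaring $1=X_T-\int_t^T\vt\,dS$ and using \eqref{e:est} gives $q^\ve\ge\min(1/2,\ve/8)$. So $K=0$ by Lemma~\ref{l:sk}, and $q^\ve$ solves \eqref{e:pen} by Proposition~\ref{p:drift}.

Let $Y$ be any bounded nonnegative solution. Put $\N^\ve=\N(Y)+\ve\,\mathrm{Id}$ and $\gamma^\ve=-(\N^\ve)^{-1}\beta(Y)$. By \eqref{e:YX}, the process $YX^2+\ve\int_t^\cdot|\vt|^2dC$ has the drift $\int_t^\cdot|\vt-\gamma^\ve X_-|^2_{\N^\ve}dC$. It is of class (D) for $\vt\in L^2(C)$, and so $Y_t\le q^\ve_t$. Next, $\ve|\gamma^\ve|^2dC\le dB^Y$ shows that $\gamma^\ve\in L^2(C)$. Let $X$ solve $dX=\gamma^\ve X_-\,dS$ with $X_t=1$, and take $\vt=\gamma^\ve X_-$. Then the above process is a nonnegative local martingale, hence a supermartingale. This gives $\vt I_{\rb t,T\rb}\in L^2(C)$ and $Y_t\ge J^\ve_t(1,\vt)\ge q^\ve_t$.

Finally, $V_\tau(x)\le\lim_{\ve\downarrow0}V^\ve_\tau(x)\le J_\tau(x,\vt)$ for bounded $\vt$, and then by truncation for all $\vt\in\Theta$.
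\end{proof}

The second way only looks at the given solution $Y$. A \emph{null solution for $Y$ on $[t,T]$} is a semimartingale $U$ on $[t,T]$, with $U^2$ of class (D), such that
\begin{equation}\label{e:null}
dU=\beta(Y)^\top\xi\,dC+h\,dK+dN^U,\qquad\beta(U)=\N\xi\ \text{ a.e.},\qquad U_T=0
\end{equation}
for some predictable processes $\xi,h$ of finite \emph{energy}
\begin{equation}\label{e:energy}
\|(\xi,h)\|^2:=E\Big[\int_t^T|\xi|_\N^2\,dC+\int_t^Th^2\,dK\Big].
\end{equation}
The equation \eqref{e:null} is linear in $(U,\xi,h)$. Our first main result reads as follows.

\begin{theorem}\label{t2}
Let $S$ be an arbitrary $\R^d$-valued semimartingale, normalized as in Lemma~\ref{l:red}. Then:

\emph{(1)} The process $q$ is a solution of \eqref{e:R}.

\emph{(2)} For a solution $Y$ of \eqref{e:R}, the following assertions are equivalent:
\begin{enumerate}
\item[\emph{(a)}] $Y=q$.
\item[\emph{(b)}] $Y$ is the largest solution of \eqref{e:R}.
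\item[\emph{(c)}] For each $t\in[0,T]$, the only null solution for $Y$ on $[t,T]$ is $U\equiv0$.
\item[\emph{(d)}] For each $t\in[0,T]$, the solutions of \eqref{e:pen} at time $t$ converge $P$-a.s.\ to $Y_t$ as $\ve\downarrow0$.
\end{enumerate}
In particular, \eqref{e:R} has exactly one solution with property \emph{(c)}.
\end{theorem}

\begin{proof}
(1) Part (1) follows from Proposition~\ref{p:drift} and Lemma~\ref{l:sk}, and (a) is equivalent to (d) by Lemma~\ref{l:pen}. Now fix a solution $Y$, a time $t$, $x\in\R$ and $\vt\in\Theta$. By \eqref{e:YX}, $YX^2$ is a local submartingale. It is of class (D), and so
\begin{equation}\label{e:id}
E[X_T^2|\F_t]=x^2Y_t+E\Big[\int_t^T|\vt-\gamma X_-|_\N^2\,dC+\int_t^TX_-^2\,dK\,\Big|\,\F_t\Big].
\end{equation}
Hence $Y\le q$, and (a) is equivalent to (b).

(2) Let $\mathbb K$ be the Hilbert space of predictable pairs $(\xi,h)$ on $\rb t,T\rb$ with the norm \eqref{e:energy}. By \eqref{e:id},
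\[
\Lambda(x,\vt):=(\vt-\gamma X_-,\,X_-)
\]
defines a linear map from $\R\times\Theta$ into $\mathbb K$, and
\begin{equation}\label{e:gap}
E[q_t-Y_t]=\inf_{\vt\in\Theta}\|\Lambda(1,0)+\Lambda(0,\vt)\|^2 .
\end{equation}
Suppose $(\xi,h)\in\mathbb K$, and let $U$ be a semimartingale on $[t,T]$ with $U^2$ of class (D), $U_T=0$ and $dB^U=\beta(Y)^\top\xi\,dC+h\,dK$. Put $\varphi=\beta(U)-\N\xi$. Since $\beta(Y)=-\N\gamma$, \eqref{e:UX} gives
\[
dB^{UX}=(\vt-\gamma X_-)^\top\N\xi\,dC+X_-h\,dK+\vt^\top\varphi\,dC .
\]
The first two terms have integrable variation by Cauchy--Schwarz. Moreover, $UX$ is of class (D), because the $U_\sigma$ are bounded in $L^2$ and $\sup|X|\in L^2$. So if $\vt^\top\varphi$ is bounded, then
\begin{equation}\label{e:dual}
-xE[U_t]=\big\langle(\xi,h),\Lambda(x,\vt)\big\rangle+E\Big[\int_t^T\vt^\top\varphi\,dC\Big].
\end{equation}

(3) Assume (a), and let $U$ be a null solution on $[t,T]$, so that $\varphi=0$. Start $X$ from $1$ at a time $s\ge t$. The computation in step (2) then gives
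\[
U_s=-E\Big[\int_s^T(\vt-\gamma X_-)^\top\N\xi\,dC+\int_s^TX_-h\,dK\,\Big|\,\F_s\Big].
\]
By Cauchy--Schwarz and \eqref{e:id}, $E[|U_s|]\le\|(\xi,h)\|\,(E[X_T^2-q_s])^{1/2}$. The infimum of the right-hand side over $\vt$ is $0$, and so (c) holds.

(4) Conversely, assume (c) and fix $t$. Let $(\xi,h)$ be the projection of $\Lambda(1,0)=(-\gamma,1)$ on the orthogonal complement of $\Lambda(0,\Theta)$ in $\mathbb K$. By \eqref{e:gap},
\begin{equation}\label{e:proj}
E[q_t-Y_t]=\|(\xi,h)\|^2=\big\langle(\xi,h),\Lambda(1,0)\big\rangle .
\end{equation}
For $s\in[t,T]$, define
\[
U_s=-E\Big[\int_s^T\beta(Y)^\top\xi\,dC+\int_s^Th\,dK\,\Big|\,\F_s\Big].
\]
We have $E[\int_s^T|\gamma|_\N^2dC+K_T-K_s|\F_s]=1-Y_s\le1$. So Cauchy--Schwarz gives
$U_s^2\le E[\int_t^T|\xi|_\N^2dC+\int_t^Th^2dK\,|\,\F_s]$,
and $U$ is as in step (2). Apply \eqref{e:dual} with $x=0$ and $\vt=\varphi I_{\{|\varphi|\le n\}}$. The inner product vanishes by the choice of $(\xi,h)$, and so $\varphi=0$ a.e. Thus $U$ is a null solution, and $U\equiv0$ by (c). But \eqref{e:proj} says that $E[q_t-Y_t]=-E[U_t]$. As $Y\le q$, this gives (a).
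\end{proof}

\begin{remark}
Theorem 2.4 in JMSS selects $q$ by asking that the feedback wealth be in $\St$. This is sufficient, but it is only available if optimal strategies exist. Theorem 3.6 in \v Cern\'y and Czichowsky (2025) asks instead that the feedback strategy be approximable by simple ones, and it needs the law of one price. The example of \v Cern\'y and Kallsen (2008) shows that a martingale property of the wealth under the candidate pricing measure is not enough. Condition (c) is necessary and sufficient in every model. It is in the spirit of the Feller--Khasminskii tests for nonexplosion.
\end{remark}

\section{Mean-variance hedging: General $x$ and $H$}\label{s3}

Fix $H\in L^2(\F_T)$. Given a solution $Y^{(2)}$ of \eqref{e:R}, with its processes $K$, $\N$ and $\gamma$, we consider the equations
\begin{align}
dY^{(1)}&=\beta(Y^{(2)})^\top\N^+\beta(Y^{(1)})\,dC+h\,dK+dN^{(1)},&Y^{(1)}_T&=H,\label{e:1}\\
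dY^{(0)}&=\beta(Y^{(1)})^\top\N^+\beta(Y^{(1)})\,dC+h^2\,dK+dN^{(0)},&Y^{(0)}_T&=H^2.\label{e:0}
\end{align}
For a \emph{solution of the system} \eqref{e:R}, \eqref{e:1}, \eqref{e:0}, we ask that $N^{(1)},N^{(0)}$ be local martingales, $h$ be predictable, $|Y^{(1)}|^2$ and $Y^{(0)}$ be of class (D), and $\beta(Y^{(1)})$ be a.e.\ in the range of $\N$. We then write $\xi=\N^+\beta(Y^{(1)})$. The \emph{penalized system} is obtained by using \eqref{e:pen} instead of \eqref{e:R}, and replacing $\N$ by $\N+\ve\,\mathrm{Id}$ and $K$ by $0$. Its quantities carry a superscript $\ve$.

\begin{theorem}\label{t3}
Let $S$ be as in Theorem~\ref{t2}. Fix a stopping time $\tau$ and $x\in L^2(\F_\tau)$. Then:

\emph{(1)} The system has exactly one solution with $Y^{(2)}=q$, where $h$ is unique $P\otimes K$-a.e. This solution is $(q,v^{(1)},v^{(0)})$, and for every $\vt\in\Theta$,
\begin{equation}\label{e:err}
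E[(H-X_T)^2|\F_\tau]=V_\tau(x)+E\Big[\int_\tau^T|\vt-\xi-\gamma X_-|_\N^2\,dC+\int_\tau^T(X_--h)^2\,dK\,\Big|\,\F_\tau\Big].
\end{equation}

\emph{(2)} For $\vt\in\Theta$, the following assertions are equivalent:
\begin{enumerate}
\item[\emph{(a)}] $\vt$ is optimal for $(\tau,x)$.
\item[\emph{(b)}] For some solution of the system, we have on $\rb\tau,T\rb$ that
\begin{equation}\label{e:fb}
\N(\vt-\xi-\gamma X_-)=0\quad P\otimes C\text{-a.e.},\qquad X_-=h\quad P\otimes K\text{-a.e.}
\end{equation}
\item[\emph{(c)}] \eqref{e:fb} holds for the solution in part \emph{(1)}.
\end{enumerate}

\emph{(3)} For each $\ve>0$, the penalized system has exactly one solution. The feedback rule
\[
\vt^\ve=(\xi^\ve+\gamma^\ve X^\ve_-)I_{\rb\tau,T\rb},\qquad X^\ve=x+\int_\tau^\cdot\vt^\ve\,dS,
\]
defines a strategy in $\Theta$. As $\ve\downarrow0$, we have $E[(H-X^\ve_T)^2|\F_\tau]\to V_\tau(x)$, and $X^\ve_T-x$ converges in $L^2$ to the projection of $H-x$ on the closure of $\{\int_\tau^T\vt\,dS:\vt\in\Theta\}$.
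\end{theorem}

\begin{proof}
(1) By Propositions~\ref{p:dp} and~\ref{p:drift} and Lemma~\ref{l:sk}, $(q,v^{(1)},v^{(0)})$ is a solution and \eqref{e:err} holds. In any solution, $Y^{(0)}$ is a local submartingale of class (D). Its drift is therefore integrable, which means that $(\xi,h)$ has finite energy. So for two solutions with $Y^{(2)}=q$, the difference of the components $Y^{(1)}$ is a null solution for $q$ on $[0,T]$. It vanishes by Theorem~\ref{t2}. Then $\xi$ and $h\cdot K$ are determined, and hence so are the drift of $Y^{(0)}$ and $Y^{(0)}$ itself.

(2) By \eqref{e:err}, (a) implies (c), and (c) clearly implies (b). For any solution of the system, put $W(y)=Y^{(0)}-2yY^{(1)}+y^2Y^{(2)}$. For each strategy, $W(X)$ is of class (D), and \eqref{e:UX} and \eqref{e:YX} show that it has the drift \eqref{e:rem}. So \eqref{e:err} holds with $W_\tau(x)$ instead of $V_\tau(x)$. Under (b), the strategy $\vt$ attains this lower bound and is optimal.

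(3) Existence for the penalized system follows from Proposition~\ref{p:drift} and the proof of Lemma~\ref{l:pen}. That lemma gives uniqueness of $Y^{(2)}$. Step (3) in the proof of Theorem~\ref{t2} applies with $\N+\ve\,\mathrm{Id}$ in place of $\N$, $K=0$ and $J^\ve_s(1,\vt)$ in place of $X_T^2$. So the other components are unique as in step (1).

Both $\xi^\ve$ and $\gamma^\ve$ have finite energy and are therefore in $L^2(C)$. The linear SDE for $X^\ve$ thus has a unique solution, and $\vt^\ve$ is locally in $L^2(C)$. By \eqref{e:UX}, \eqref{e:YX} and \eqref{e:drifts}, $V^\ve(X^\ve)+\ve\int_\tau^\cdot|\vt^\ve|^2dC$ is a local martingale. Being nonnegative, it is a supermartingale. Hence $\vt^\ve\in L^2(C)\subseteq\Theta$ and
\[
V_\tau(x)\le E[(H-X_T^\ve)^2|\F_\tau]\le V^\ve_\tau(x).
\]
By Lemma~\ref{l:pen} and dominated convergence, the right-hand side tends to $V_\tau(x)$ $P$-a.s.\ and in $L^1$. The last assertion holds because every minimizing family in a Hilbert space converges to the projection.
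\end{proof}

Thus the wealth should follow the usual linear feedback rule and, in addition, be equal to the target $h$ whenever $K$ grows.

\section{The BSDE without reflection}\label{s4}

We call a process $Y$ \emph{positive} if $\inf_{0\le t\le T}Y_t>0$ $P$-a.s. A positive solution of \eqref{e:R} has $K=0$. So the positive solutions are the bounded solutions with $Y>0$ and $Y_->0$ of the equation studied by JMSS.

\subsection{Existence and uniqueness of positive solutions}

We first check that the feedback coefficient of a positive solution can be integrated. For $Y=q$, this goes back to \v Cern\'y and Kallsen (2007).

\begin{lemma}\label{l:int}
Let $Y$ be a positive solution, and let $\vt$ be predictable with $\int_0^T|\vt|_\N^2\,dC<\infty$ $P$-a.s. Then $\vt\in L(S)$, and both \eqref{e:YX} and \eqref{e:UX} with $U=Y$ hold for its wealth. If $\N\vt=0$ a.e., then $\vt\cdot S=0$.
\end{lemma}

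\begin{proof}
The process $\widehat S=Y\diamond S$ has the drift $\beta(Y)\cdot C$, and $[\widehat S]=\int Y^2d[S]$. Since $Y\le1$, its martingale part satisfies $d\langle N^{\widehat S}\rangle\le\N\,dC$ in the order of matrices. Moreover, $|\vt^\top\beta(Y)|\le|\vt|_\N|\gamma|_\N$ is $C$-integrable. Hence $\vt\in L(\widehat S)$, and $\vt\cdot\widehat S$ is special with drift $(\vt^\top\beta(Y))\cdot C$. It vanishes if $\N\vt=0$.

The product rule gives $U\diamond(Y\diamond X)=(UY)\diamond X$, and $1/Y$ is a semimartingale. For $\vt^n=\vt I_{\{|\vt|\le n\}}$, we thus get
\[
\vt^n\cdot S=(1/Y)\diamond(\vt^n\cdot\widehat S).
\]
By \eqref{e:prod}, the map $X\mapsto U\diamond X$ is continuous for the semimartingale topology. So the right-hand side converges, and we obtain $\vt\in L(S)$, $\vt\cdot S=(1/Y)\diamond(\vt\cdot\widehat S)$ and $Y\diamond(\vt\cdot S)=\vt\cdot\widehat S$. By monotone convergence, $\int Y\,d[\vt\cdot S]$ has the compensator $|\vt|^2_\N\cdot C$. Now use \eqref{e:prod}.
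\end{proof}

Uniqueness is decided by the value of the problem without any admissibility condition,
\[
\uq_\tau=\essinf_{\vt\in L(S)}E\Big[\Big(1+\int_\tau^T\vt\,dS\Big)^2\Big|\F_\tau\Big].
\]
Clearly $0\le\uq_\tau\le q_\tau$. The inequality is strict where doubling strategies are useful.

\begin{theorem}\label{t4}
Let $S$ be as in Theorem~\ref{t2}. Then:

\emph{(1)} A positive solution exists if and only if $q$ is positive. Every positive solution satisfies $\uq_t\le Y_t\le q_t$ for each $t$.

\emph{(2)} Suppose $q$ is positive. For each $t\in[0,T]$ and $\alpha\in(0,1]$, there is a positive solution with $Y_t=\alpha q_t+(1-\alpha)\uq_t$. Hence the positive solution is unique if and only if $\uq_t=q_t$ $P$-a.s.\ for each $t$. Otherwise there is a continuum of positive solutions.

\emph{(3)} A solution that is bounded below by a positive constant is equal to $q$.
\end{theorem}

\begin{proof}
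(1) The first assertion and the bound $Y\le q$ follow from Theorem~\ref{t2}. Let $Y$ be a positive solution. By Lemma~\ref{l:int}, $\gamma\in L(S)$. For the solution $X$ of $dX=\gamma X_-\,dS$ with $X_t=1$, both $YX^2$ and $YX$ are local martingales on $[t,T]$. The first is nonnegative, so that
\begin{equation}\label{e:low}
Y_t\ge E[X_T^2|\F_t]\ge\uq_t .
\end{equation}
This proves part (1).

For part (3), note that $E[(Y_\sigma X_\sigma)^2]\le E[Y_\sigma X_\sigma^2]\le1$ for all stopping times $\sigma\ge t$. Doob's inequality and the lower bound on $Y$ give $\sup|X|\in L^2$. So there are $\sigma_n\ge t$ increasing stationarily to $T$ with $\gamma X_-I_{\rb t,\sigma_n\rb}\in\Theta$, and
$q_t\le\lim E[X_{\sigma_n}^2|\F_t]=E[X_T^2|\F_t]\le Y_t$.

(2) We turn to part (2). For a stopping time $\rho$ and an $\F_\rho$-measurable $\zeta$ with values in $[0,1]$, let $q^{\rho,\zeta}$ be the process $q$ of Section~\ref{s1} for the price $S^\rho$ and the weight $\zeta$. For $\sigma\le\rho$, this means that
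\[
q^{\rho,\zeta}_\sigma=\essinf_{\vt\in\Theta}E\Big[\zeta\Big(1+\int_\sigma^\rho\vt\,dS\Big)^2\Big|\F_\sigma\Big].
\]
By Proposition~\ref{p:drift} and Lemma~\ref{l:sk}, $q^{\rho,\zeta}$ satisfies \eqref{e:R} on $\lb0,\rho\rb$, but with final value $\zeta$ at $\rho$. By Proposition~\ref{p:dp}, $q^{\rho,q_\rho}=q$ on $\lb0,\rho\rb$. Put
\[
\zeta_\rho(a)=aq_\rho+(1-a)\uq_\rho,\qquad0\le a\le1.
\]
Then $\zeta_\rho(a)\ge aq_\rho$, and $\zeta_\rho(a)=1$ on $\{\rho=T\}$. We make the following claim.

\emph{Let $\tau$ be a stopping time, $\alpha$ an $\F_\tau$-measurable random variable with values in $(0,1]$, and $\delta>0$. Then there are a stopping time $\rho\ge\tau$ with $P[\rho<T]\le\delta$ and an $\F_\tau$-measurable $\alpha'$ with values in $(0,1]$ such that $q_\tau^{\rho,\zeta_\rho(\alpha')}=\zeta_\tau(\alpha)$.}

(3) To prove the claim, write $\eta=\zeta_\tau(\alpha)$ and $\Gamma=\{\uq_\tau<q_\tau\}$, so that $\uq_\tau<\eta\le q_\tau$ on $\Gamma$. The essential infimum $\uq_\tau$ is the infimum along a sequence of integrands. We paste these together on a countable $\F_\tau$-measurable partition of $\Gamma$ and use $0$ outside $\Gamma$. By localization, this gives $\vt\in L(S)$ whose wealth $X$, started from $1$ at $\tau$, satisfies
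\[
E[X_T^2|\F_\tau]<\eta\ \text{ on }\Gamma,\qquad E[X_T^2]\le1 .
\]
Let $X^k$ be the wealth of $\vt I_{\{|\vt|\le k\}}\in\Theta$. Along a subsequence, to which we pass, $X^k\to X$ uniformly $P$-a.s. So $X^\sharp_s=\sup_k\sup_{\tau\le r\le s}|X^k_r|$ is finite, adapted and right-continuous. Choose $c\ge1$ so large that
\[
\rho=\inf\{s\ge\tau:X^\sharp_s>c\}\wedge T
\]
satisfies $P[\rho<T]\le\delta$. Since $|\Delta X^k|\le|\Delta X|$, we have $|X^k_\rho|\le2c+|X_\rho|$. The definition of $\uq_\rho$, applied to $\vt/X_\rho$ on $\{X_\rho\ne0\}$, gives $\uq_\rho X_\rho^2\le E[X_T^2|\F_\rho]$. Dominated convergence therefore yields
\begin{equation}\label{e:phi0}
q_\tau^{\rho,\zeta_\rho(0)}\le\lim_kE[\uq_\rho(X^k_\rho)^2|\F_\tau]=E[\uq_\rho X_\rho^2|\F_\tau]<\eta\qquad\text{on }\Gamma.
\end{equation}

For each strategy in $\Theta$, the conditional cost with the weight $\zeta_\rho(a)$ has the form $u+aw$, with finite $\F_\tau$-measurable $u,w\ge0$. Choose countably many strategies such that
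\[
\phi(a):=\inf_j(u_j+aw_j)
\]
equals $q_\tau^{\rho,\zeta_\rho(a)}$ for all rational $a\in[0,1]$. For each $\omega$, the function $\phi$ is nonnegative, nondecreasing, concave and upper semicontinuous on $[0,1]$. It is therefore continuous; at $a=1$, use $\phi(a)\ge a\phi(1)$. For any other strategy, $u+aw\ge\phi(a)$ holds $P$-a.s.\ for all rational $a$, hence for all $a$. Thus $\phi(\alpha')=q_\tau^{\rho,\zeta_\rho(\alpha')}$ for every $\F_\tau$-measurable $\alpha'$ with values in $[0,1]$.

Now $\phi(1)=q_\tau\ge\eta$, and $\phi(0)<\eta$ on $\Gamma$ by \eqref{e:phi0}. Take $\alpha'=\inf\{a:\phi(a)\ge\eta\}$ on $\Gamma$ and $\alpha'=1$ elsewhere. Then $\alpha'>0$ and $\phi(\alpha')=\eta$, which proves the claim.

(4) Start with $\tau_0=t$ and $\alpha_0=\alpha$. Applying the claim repeatedly gives increasing stopping times $\tau_n$ with $P[\tau_n<T]\le2^{-n}$ for $n\ge1$, and $\F_{\tau_{n-1}}$-measurable $\alpha_n>0$. Set $Y^n=q^{\tau_n,\zeta_{\tau_n}(\alpha_n)}$. By the claim, $Y^n$ and $Y^{n-1}$ agree at $\tau_{n-1}$. So we can define $Y=Y^0$ on $[0,t]$ and $Y=Y^n$ on $\lb\tau_{n-1},\tau_n\rb$.

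The $\tau_n$ increase stationarily to $T$. Hence $Y$ is a semimartingale with $0\le Y\le1$ and $Y_T=1$. On each piece, $\beta(Y)$, $\N(Y)$ and $dB^Y$ only depend on $Y$ on that piece, so $Y$ solves \eqref{e:R}. On the $n$th piece, $Y\ge\alpha_nq$. Each path meets only finitely many pieces, and so $Y$ is positive. Finally, $Y_t=\zeta_t(\alpha)$. The remaining assertions of part (2) now follow from part (1).
\end{proof}

For positive $q$, the description of optimal strategies takes its familiar form.

\begin{corollary}\label{c:sde}
Suppose $q$ is positive, and let $\xi,\gamma$ come from the solution in part (1) of Theorem~\ref{t3}. Then $\xi,\gamma\in L(S)$. An optimal strategy for $(\tau,x)$ exists if and only if the solution of
\[
X=x+\int_\tau^\cdot(\xi+\gamma X_-)\,dS
\]
is in $\St$ on $\lb\tau,T\rb$. In that case, $X$ is the unique optimal wealth process.
\end{corollary}

\begin{proof}
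We have $K=0$, and $\xi,\gamma$ have finite energy. By Lemma~\ref{l:int}, they are in $L(S)$, and the first condition in \eqref{e:fb} implies that $X$ solves the above SDE. Both directions now follow from part (2) of Theorem~\ref{t3}.
\end{proof}

\subsection{Continuous prices}

If $S$ is continuous, a useful doubling strategy can always be found, whatever the filtration.

\begin{corollary}\label{c:cont}
If $S$ is continuous and not constant, then there is either no positive solution or a continuum of them.
\end{corollary}

\begin{proof}
By Theorem~\ref{t4}, we have to exclude that $q$ is positive and $\uq_0=q_0$. Suppose this is the case, and put $R=\E(\gamma\cdot S)_T>0$, where $\gamma$ comes from $q$. By \eqref{e:low}, $R$ minimizes $E[(1+\vt\cdot S_T)^2]$ over $\vt\in L(S)$. Hence
\begin{equation}\label{e:foc}
E[R\,(\vt\cdot S_T)]=0\qquad\text{for all }\vt\in L(S)\text{ with }\vt\cdot S_T\in L^2.
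\end{equation}
Let $p(s,y)=(2\pi s)^{-1/2}e^{-y^2/2s}$ for $s>0$ and $p(s,y)=0$ for $s\le0$. This function is smooth and solves the heat equation away from $(0,0)$. Fix a coordinate $Z=S^i$, recall that $Z_0=0$, and define
\[
X^{a,b}=p(a-[Z],Z-b),\qquad a>0,\ b\in\R.
\]
The range of a path of $([Z],Z)$ is a Lebesgue null set in $\R^2$, because $[Z]$ has only countably many intervals of constancy. By Fubini's theorem, for almost every $(a,b)$ the path $P$-a.s.\ avoids $(a,b)$. It\^o's formula then shows that $X^{a,b}-p(a,b)$ is a stochastic integral of $Z$. Moreover,
\[
\int_\R E[(X_T^{a,b})^2]\,db=E\big[(4\pi(a-[Z]_T))^{-1/2}I_{\{[Z]_T<a\}}\big]
\]
is locally integrable in $a$. So $X^{a,b}_T\in L^2$ for almost every $(a,b)$, and \eqref{e:foc} gives $E[RX_T^{a,b}]=p(a,b)E[R]$. Integrating over $b$ yields $E[RI_{\{[Z]_T<a\}}]=E[R]$ for almost every $a>0$. As $R>0$, we get $[Z]_T=0$.

Thus $S$ is of finite variation and $\N(q)=0$. The range condition gives $\beta(q)=0$, which here means $q_-\cdot S=0$. So $S$ is constant, a contradiction.
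\end{proof}

\subsection{Further comments}

Under the assumptions of JMSS, $q$ is positive by their Lemma 2.1. Theorem~\ref{t3} and Corollary~\ref{c:sde} then give the equivalences in their Theorems 2.4 and 3.1, for every $d$ and for each single $(\tau,x,H)$. The uniqueness in part (2) of their Theorem 2.4 is obtained there under a reverse H\"older inequality; part (3) of Theorem~\ref{t4} needs no assumption. Part (1) of their theorem also calls $q$ the unique bounded strictly positive solution. What is proved there is uniqueness among the solutions with the integrability in their condition (b). Corollary~\ref{c:cont} shows that this qualification is needed for every nonconstant continuous $S$.

Instances of nonuniqueness were known. Czichowsky and Schweizer (2013) deduce one from \v Cern\'y and Kallsen (2008). For power utility in a Brownian filtration, Frei, Mocha and Westray (2012) construct a continuum of solutions from strict local martingales. We are not aware of an earlier necessary and sufficient condition. The characterization of the value as an extremal solution is standard; see Nutz (2012), Lemma 4.7 in Czichowsky and Schweizer (2013), and, for uniformly convex problems with Poisson jumps, Ding, Wen, Xiong and Zhang (2026).

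The extra increasing process in Proposition~\ref{p:drift}, its derivation from constant controls and the cost identity all have Brownian counterparts in Zhang, Yang and Meng (2026). They treat multidimensional states, which we do not, and they show that the measure vanishes where the control weight is uniformly positive. Lemma~\ref{l:sk} needs no condition on $\N$. Penalization is used by these authors and by Sun, Li and Yong (2016). Prices without moment conditions appear in \v Cern\'y, Ruf and Schweizer (2025), for monotone mean-variance investment with independent returns.

Two things are not done here. As in JMSS, solutions are obtained from the control problem and not by abstract BSDE methods. Also as there, the criterion for the existence of an optimal strategy is a condition on the closed-loop equation and not on the characteristics of $S$.

\section{Examples}\label{s5}

In all examples, $S\in\Sl$ and we work with the original price process. The filtration is the augmented natural one of the driving process, and $W$ is a Brownian motion.

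\subsection{Reflection is needed}

\begin{example}
Let $T=2$ and $dS_t=dW_t+\lambda_t\,dt$ with $\lambda_t=W_1^2I_{\{t>1\}}$. Conditioning on $\F_1$ shows that $\E(-\lambda\cdot W)$ is a martingale, so $S$ has an equivalent martingale measure. We claim that
\[
q_t=e^{-W_1^4(2-t)}I_{\{t\ge1\}},\qquad K_t=e^{-W_1^4}I_{\{t\ge1\}}.
\]
The right-hand sides solve \eqref{e:R} with $C_t=t$ and $N=0$, which gives the inequality $\ge$ for $q$. For $t\ge1$, equality follows by using the wealth $\E(-(\lambda I_{(t,2]})\cdot S)$ on $\{|W_1|\le n\}$. For $t<1$, consider the wealth $X_s=P[W_1>n|\F_s]$. As $qX^2$ is a submartingale,
\[
q_t\,P[W_1>n|\F_t]^2\le E[q_1I_{\{W_1>n\}}|\F_t]\le e^{-n^4},
\]
and $n\to\infty$ gives $q_t=0$. So $q$ jumps at time $1$, whereas all solutions with $K=0$ are continuous.
\end{example}

\begin{example}
Let $T=1$, and let $S=\ell$ be the local time of $W$ at $0$. Put
\[
Y_t=P[W\text{ has no zero in }[t,1]\,|\,\F_t].
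\]
For $t<1$, this equals $2\Phi(|W_t|/\sqrt{1-t})-1$, where $\Phi$ is the standard normal distribution function. With $C=\ell$, we have $\N(Y)=0$ and $\beta(Y)=Y=0$ a.e. Tanaka's formula shows that $Y$ solves \eqref{e:R} with
\[
dK_t=\sqrt{\frac{2}{\pi(1-t)}}\;d\ell_t .
\]
The wealth $X=e^{-n(\ell-\ell_t)}$ satisfies $E[X_1^2|\F_t]\to Y_t$ as $n\to\infty$, and so $q=Y$. Here $q$ is the Az\'ema submartingale of the last zero of $W$, and $K$ is continuous and singular.
\end{example}

\subsection{Uniqueness and nonuniqueness}

\begin{example}
Let $T=1$ and $S=W$, so that $q=1$. For $c>0$, put
\[
Z_t=\frac c{\sqrt{1-t}}\exp\Big(-\frac{W_t^2}{2(1-t)}\Big)\quad\text{for }t<1,\qquad Z_1=0.
\]
This is a continuous local martingale on $[0,1]$. By It\^o's formula, $Y=1/(1+Z)$ satisfies $dY=(\psi^2/Y)\,dt+\psi\,dW$ for some $\psi$. So $Y$ is a positive solution, with $Y_0=1/(1+c)$. Test (c) of Theorem~\ref{t2} rejects it, since $U=1-Y$ is a null solution with $\xi=-\psi/Y$ and energy $1-Y_0$.
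\end{example}

\begin{example}
Let $S$ be a square-integrable compound Poisson process with jump rate $\kappa>0$. Given $\F_t$, there is no further jump with probability at least $e^{-\kappa T}$, and the wealth then stays constant. Hence $\uq_t\ge e^{-\kappa T}$. By parts (1) and (3) of Theorem~\ref{t4}, $q$ is the only positive solution.

A drift destroys this. Let $S_t=\Pi_t-\kappa t$ for a Poisson process $\Pi$ with rate $\kappa$, so that $q=1$. At time $\sigma=0$ and at each jump time $\sigma$, choose the position $X_\sigma/(\kappa(T-\sigma))$ and keep it until the next jump. There are only finitely many jumps, and after the last one the wealth moves linearly to $X_T=0$. Thus $\uq_0=0$, and every number in $(0,1]$ is the initial value of a positive solution.
\end{example}

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{1pt}}\small
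\item \v Cern\'y, A. and Czichowsky, C. (2025). The law of one price in quadratic hedging and mean--variance portfolio selection. \emph{Finance Stoch.} \textbf{29}. arXiv:2210.15613.
\item \v Cern\'y, A. and Kallsen, J. (2007). On the structure of general mean-variance hedging strategies. \emph{Ann. Probab.} \textbf{35} 1479--1531.
\item \v Cern\'y, A. and Kallsen, J. (2008). A counterexample concerning the variance-optimal martingale measure. \emph{Math. Finance} \textbf{18} 305--316.
\item \v Cern\'y, A., Ruf, J. and Schweizer, M. (2025). Dynamically optimal portfolios for monotone mean--variance preferences. arXiv:2503.08272.
\item Chou, C. S., Meyer, P.-A. and Stricker, C. (1980). Sur les int\'egrales stochastiques de processus pr\'evisibles non born\'es. In \emph{S\'eminaire de Probabilit\'es XIV. Lecture Notes in Math.} \textbf{784} 128--139. Springer, Berlin.
\item Czichowsky, C. and Schweizer, M. (2013). Cone-constrained continuous-time Markowitz problems. \emph{Ann. Appl. Probab.} \textbf{23} 764--810.
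\item Ding, K., Wen, J., Xiong, J. and Zhang, X. (2026). Stochastic Riccati equations with jumps for indefinite linear-quadratic control: A stochastic value-flow approach. arXiv:2605.13204.
\item Frei, C., Mocha, M. and Westray, N. (2012). BSDEs in utility maximization with BMO market price of risk. \emph{Stochastic Process. Appl.} \textbf{122} 2486--2519.
\item Jacod, J. and Shiryaev, A. N. (2003). \emph{Limit Theorems for Stochastic Processes}, 2nd ed. Springer, Berlin.
\item Jeanblanc, M., Mania, M., Santacroce, M. and Schweizer, M. (2012). Mean-variance hedging via stochastic control and BSDEs for general semimartingales. \emph{Ann. Appl. Probab.} \textbf{22} 2388--2428.
\item Nutz, M. (2012). The Bellman equation for power utility maximization with semimartingales. \emph{Ann. Appl. Probab.} \textbf{22} 363--406.
\item Shiryaev, A. N. and Cherny, A. S. (2002). Vector stochastic integrals and the fundamental theorems of asset pricing. \emph{Proc. Steklov Inst. Math.} \textbf{237} 6--49.
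\item Sun, J., Li, X. and Yong, J. (2016). Open-loop and closed-loop solvabilities for stochastic linear quadratic optimal control problems. \emph{SIAM J. Control Optim.} \textbf{54} 2274--2308.
\item Zhang, F., Yang, Z. and Meng, Q. (2026). Degenerate stochastic linear--quadratic control and backward stochastic Riccati equations with compensating measures. arXiv:2612.01354.
\end{list}

\end{document}
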